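\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\CONGEST}{$\mathsf{CONGEST}$\xspace}
\newcommand{\LOCAL}{$\mathsf{LOCAL}$\xspace}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Tight Bounds for the Local Approximation of Maximum Weight\\ Independent Set in Graphs of Bounded Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distributed algorithms for the maximum weight independent set (MWIS) problem in $n$-node graphs of arboricity $\beta$. Faour and Kuhn showed that an independent set of weight $(1-\eps)\cdot w(V)/(2\beta+1)$ can be computed deterministically in $O(\log^3\beta\cdot\log(1/\eps)\cdot\log n/\eps^2)$ rounds of the \CONGEST model. We obtain the same weight in $O(\log^2\beta/\eps+\log^* n)$ rounds.

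We then determine what is possible in $O(\log^* n)$ rounds when $\beta$ and $\eps$ are fixed. Relative to the total weight, we achieve $(1-\eps)\cdot w(V)/(2\beta)$, where the constant $2\beta$ is best possible. Relative to the optimum, the best approximation factor is $\Theta(\log\log\beta/\beta)$. It is attained by a deterministic \CONGEST algorithm, and no randomized \LOCAL algorithm with $(\log n)^{1/4}$ rounds does better, even on bipartite graphs. To our knowledge, all previous fast \CONGEST algorithms have approximation factor $O(1/\beta)$.
\end{abstract}

\section{Introduction and Related Work}

Let $G=(V,E)$ be an $n$-node graph with node weights $w$. A \emph{maximum weight independent set (MWIS)} is a set of pairwise non-adjacent nodes whose total weight is as large as possible. We write $\OPT$ for this weight. We ask how well the problem can be approximated in a sparse network if the running time has to be almost independent of $n$. Sparsity is measured by the \emph{arboricity}, the least number of forests that cover $E$.

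We use the usual synchronous message-passing models on $G$. Nodes have distinct $O(\log n)$-bit identifiers and unlimited computational power. Messages are unrestricted in the \LOCAL model and have $O(\log n)$ bits in the \CONGEST model. Weights are integers between $0$ and $n^{O(1)}$. As in~\cite{FK25}, the nodes know a polynomial upper bound on $n$, the maximum degree $\Delta$, an integer upper bound $\beta\geq1$ on the arboricity, and the accuracy $\eps$. Approximation factors are at most one.

\subsection{Distributed MWIS in Sparse Graphs}

Kawarabayashi, Khoury, Schild, and Schwartzman~\cite{KKSS20} gave a $(1-\eps)/(8\beta)$-approximation in \CONGEST. Gil~\cite{Gil23} reached the factor $1/\lfloor(2+\eps)\beta\rfloor$ in $O(\beta\log n)$ rounds for constant $\eps$. Our starting point is the work of Faour and Kuhn~\cite{FK25}. They settle the complexity of $(1-\eps)$-approximation in trees, and they give deterministic \CONGEST algorithms for independent sets of the following weights:
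\begin{align}
(1-\eps)\cdot\tfrac{w(V)}{4\beta}\quad&\text{in } O\big(\log^2(\beta/\eps)/\eps+\log(\beta/\eps)\cdot\log^* n\big)\text{ rounds},\label{eq:FK1}\\
(1-\eps)\cdot\tfrac{w(V)}{2\beta+1}\quad&\text{in } O\big(\log^3\beta\cdot\log(1/\eps)\cdot\log n/\eps^2\big)\text{ rounds},\label{eq:FK2}\\
(1-\eps)\cdot\textstyle\sum_{v}\frac{w(v)}{\deg(v)+1}\quad&\text{in } O\big(\log^3\Delta\cdot\log(1/\eps)/\eps+\log^* n\big)\text{ rounds}.\label{eq:FK3}
\end{align}
The sum in \eqref{eq:FK3} is the weighted Caro--Wei bound. The factor $\log n$ in \eqref{eq:FK2} and in~\cite{KKSS20,Gil23} comes from peeling off layers of low degree, as in the $H$-decomposition of~\cite{BE10}. Faour and Kuhn remark that they know of no way to come close to $w(V)/(2\beta)$ without this tool. The only dependence on $n$ known to be necessary is $\Omega(\log^* n)$, which holds for every deterministic constant approximation on cycles~\cite{CHW08,LW08}.

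\subsection{Colorings and Random Independent Sets}

A graph of arboricity $\beta\geq2$ can be colored with $2\beta$ colors in a number of \LOCAL rounds that is polylogarithmic in $n$ for fixed $\beta$~\cite{ABBE19}. For bounded degree and no $K_{\Delta+1}$, fractional $(\Delta+\eps)$-colorings can be found in $O(\log^* n)$ rounds~\cite{BEP21,BKO21}. Also for bounded degree, Alon~\cite{Alo10} showed that the best factor with which constant-time algorithms can estimate the independence number lies between $\Omega(\log\Delta/(\Delta\log\log\Delta))$ and $O(\log\Delta/\Delta)$.

For triangle-free $d$-degenerate graphs, Martinsson~\cite{Mar25} constructs a random independent set that contains every node with probability $\Omega(\log d/d)$. Dhawan~\cite{Dha26} extends this to graphs whose neighborhoods have small chromatic number. Both processes visit the nodes in a degeneracy order. Our lower bound implies that no fast distributed algorithm can match them.

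\subsection{Our Contributions}

In asymptotic bounds, $\log x$ and $\log\log x$ are taken to be at least one. A subscript, as in $O_\beta(\cdot)$, lists the parameters on which the hidden constant depends.

\subsubsection{Guarantees Relative to the Total Weight}

Our first result has the weight guarantee of \eqref{eq:FK2} and is at least as fast as \eqref{eq:FK1} for all values of the parameters. It also speeds up \eqref{eq:FK3}.

\begin{theorem}\label{thm:fast}
For every $0<\eps\leq1/2$, there are deterministic \CONGEST algorithms that compute an independent set of weight at least
\begin{enumerate}
\item[(a)] $(1-\eps)\cdot\frac{w(V)}{2\beta+1}$ in $O\big(\frac{\log^2\beta}{\eps}+\log^* n\big)$ rounds, in graphs of arboricity at most $\beta$;
\item[(b)] $(1-\eps)\cdot\sum_{v}\frac{w(v)}{\deg(v)+1}$ in $O\big(\frac{\log^2\Delta}{\eps}+\log^* n\big)$ rounds, in graphs of maximum degree $\Delta$.
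\end{enumerate}
\end{theorem}

Like~\cite{FK25}, we combine the local-ratio method with local rounding. The new step is to give the rounding algorithm not the weight of a node, but its \emph{profit}: its weight minus the damage that selecting it does to the remaining instance. Then $O(1/\eps)$ roundings of constant accuracy suffice, and no layers are needed.

The clique $K_{2\beta}$ has arboricity $\beta$, so no guarantee can exceed $w(V)/(2\beta)$. We show that this limit can be approached locally.

\begin{theorem}\label{thm:twobeta}
For all $\beta\geq1$ and $\eps>0$, there is a deterministic $O_{\beta,\eps}(\log^* n)$-round \CONGEST algorithm that computes an independent set of weight at least $(1-\eps)\cdot\frac{w(V)}{2\beta}$ in graphs of arboricity at most $\beta$.
\end{theorem}

The loss of $\eps$ cannot be avoided. Let $\beta\geq2$ and take a tree of maximum degree $2\beta$. Replace each node by a copy of $K_{2\beta}$, and attach the tree edges to distinct clique nodes. Since $K_{2\beta}$ splits into $\beta$ Hamiltonian paths, the result has arboricity $\beta$. With unit weights, an independent set of weight $w(V)/(2\beta)$ meets every clique, so every tree node of degree $2\beta$ claims an edge of its own. This solves sinkless orientation, which takes $\Omega_\beta(\log n)$ deterministic rounds~\cite{BFH16,CKP19}.

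To prove Theorem~\ref{thm:twobeta}, we color almost all nodes with $2\beta$ colors by a random process that treats the colors symmetrically. Uncolored nodes behave like a random walk. The arboricity condition prevents this walk from getting trapped, and a few random deletions absorb it.

\subsubsection{The Optimal Approximation Factor}

The clique does not limit the approximation factor, because its optimum is small too. Our main result determines this factor up to an absolute constant.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for every $\beta\geq1$.
\begin{enumerate}
\item[(a)] There is a deterministic $O_\beta(\log^* n)$-round \CONGEST algorithm that computes an independent set of weight at least $c\cdot\frac{\log\log\beta}{\beta}\cdot\OPT$ in graphs of arboricity at most $\beta$.
\item[(b)] Let $n$ be sufficiently large in terms of $\beta$. For every randomized \LOCAL algorithm with at most $(\log n)^{1/4}$ rounds, there is a weighted bipartite $n$-node graph of arboricity at most $\beta$ on which its independent set has expected weight at most $C\cdot\frac{\log\log\beta}{\beta}\cdot\OPT$.
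\end{enumerate}
\end{theorem}

The two logarithms arise as follows. We orient almost all of the graph with outdegree $O(\beta)$. A sweep in the style of~\cite{Mar25,Dha26} through the classes of a coloring gains a logarithmic factor, but it only resolves the arcs that point to earlier classes. It leaves a subgraph whose outdegree is a power of $\log\beta$. A second sweep, in the opposite direction, resolves the other arcs and gains the logarithm of that outdegree. The first sweep also removes almost all triangles, so the second one loses only a constant factor.

For the lower bound, we follow the probability that a node is selected, given its radius-$t$ view. This probability can only become large after most of the node's heavier neighbors have made similar progress. We then construct a graph that admits no short schedule for this.

The constants hidden in the running times of Theorems~\ref{thm:twobeta} and~\ref{thm:main}(a) are superpolynomial in the parameters, and the algorithms use exhaustive search inside neighborhoods. We do not know whether these constants can be made polynomial.

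\subsection{Mathematical Preliminaries and Notation}

We write $N[v]$ for the closed neighborhood of $v$, $x_+:=\max\{x,0\}$, and $z(S):=\sum_{v\in S}z(v)$. In a directed graph, $\In(v)$ and $\Out(v)$ are the sets of in- and outneighbors of $v$. Logarithms are binary. A sum of independent indicators with mean $\mu$ reaches $x\geq6\mu$ with probability at most $2^{-x}$ (Chernoff bound).

In a graph of arboricity at most $\beta$, every nonempty set $S$ spans at most $\beta(|S|-1)$ edges. The graph is therefore $2\beta$-colorable and $\OPT\geq w(V)/(2\beta)$. By rooting the forests and charging each edge to the child, we get
\begin{equation}\label{eq:min}
\sum_{\{u,v\}\in E}\min\{z(u),z(v)\}\leq\beta\cdot z(V)\qquad\text{for all }z:V\to\mathbb{R}_{\geq0}.
\end{equation}
We use three known deterministic \CONGEST algorithms.

\begin{lemma}[\cite{Lin92,BE10}]\label{lem:linial}
Given an orientation of outdegree at most $d$, a proper $O(d^2)$-coloring can be computed in $O(\log^* n)$ rounds.
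\end{lemma}

\begin{lemma}[{\cite[Lemma~2.5]{FGG23}, applied as in \cite[Section~3.1]{FK25}}]\label{lem:round}
Let $G$ have a proper $\zeta$-coloring and polynomially bounded nonnegative integer weights $z$. For $x\in[\lambda,1/2]^V$, let $\mathbf u:=\sum_v z(v)x_v$ and $\mathbf c:=\sum_{\{u,v\}\in E}\min\{z(u),z(v)\}x_ux_v$. If $\mathbf c\leq\mathbf u/2$, an independent set $I$ with $z(I)\geq\frac23(\mathbf u-\mathbf c)$ can be computed in $O(\log^2(1/\lambda)+\log(1/\lambda)\log^*\zeta)$ rounds.
\end{lemma}

\begin{lemma}[{local ratio \cite{BCGS17,KKSS20}, in the form of \cite[Lemma~3.2]{FK25}}]\label{lem:ratio}
Let $w_0:=w$. For $0\leq t<T$, let $I_t$ be an independent set of nodes with positive $w_t$-weight, and let $w_{t+1}(u):=\big(w_t(u)-w_t(I_t\cap N[u])\big)_+$. Then an independent set $I$ with $w(I)\geq\sum_{t<T}w_t(I_t)$ can be computed in $O(T)$ rounds.
\end{lemma}

\subsection{Organization of the Paper}

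Section~\ref{sec:total} proves Theorems~\ref{thm:fast} and~\ref{thm:twobeta}, together with an orientation lemma and a derandomization lemma. Section~\ref{sec:tight} reuses these lemmas for the upper bound of Theorem~\ref{thm:main} and then proves the lower bound.

\section{Approaching the Optimal Fraction of the Total Weight}\label{sec:total}

\subsection{Computing the Orientation}

Orienting all edges with small outdegree is slow. It becomes fast if we may discard a little weight. We use multiplicative weights, a standard method for such orientations (see, e.g., \cite{SV20}).

\begin{lemma}\label{lem:orient}
Let $0<\gamma\leq1$ and $0<\delta\leq1/2$. In $O(R)$ deterministic \CONGEST rounds, where $R=O(\log(1/\delta)/\gamma^3)$, one can compute a set $V'$ with $w(V\setminus V')\leq\delta w(V)$ and, for every edge $\{u,v\}$ of $G[V']$, nonnegative fractions $o(v,u)$ and $o(u,v)$ with sum $1$ and denominator at most $R$. Every $v\in V'$ satisfies $\sum_u o(v,u)\leq(1+\gamma)\beta$, and $O(\beta R/\gamma)$ terms of this sum are nonzero.
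\end{lemma}

\begin{proof}
Discard the nodes of weight zero. Let $\rho:=1/\lceil12/\gamma\rceil$, $W:=\beta/\rho$, $\eta:=\rho^2/\beta$, $R:=\lceil\ln(1/\delta)/\rho^3\rceil$, and $y_0:=w$. In round $t=1,\dots,R$, orient every edge away from the endpoint with the smaller value of $y_{t-1}$, breaking ties by ID. Let $c_t(v)$ be the minimum of $W$ and the outdegree of $v$, and set $y_t(v):=(1+\eta c_t(v))y_{t-1}(v)$. After the weights have been exchanged, it suffices to send $c_t(v)$.

By \eqref{eq:min}, $y_t(V)\leq(1+\rho^2)y_{t-1}(V)$. Hence the set $V':=\{v:y_R(v)\leq(1+\rho^2)^Rw(v)/\delta\}$ misses weight at most $\delta w(V)$. Since $\eta c_t(v)\leq\rho$ and $\ln(1+x)\geq x/(1+x)$, every $v\in V'$ satisfies
\[
\sum_t c_t(v)\leq\frac{1+\rho}{\eta}\big(\rho^2R+\ln(1/\delta)\big)\leq(1+\rho)^2\beta R.
\]
In particular, the outdegree of $v$ exceeds $W$ in at most $2\rho R$ rounds. Let $k(v,u)$ count the other rounds in which the edge $\{u,v\}$ leaves $v$. For $u,v\in V'$ we have $k(v,u)+k(u,v)\geq(1-4\rho)R$, and we set $o(v,u):=k(v,u)/(k(v,u)+k(u,v))$. Then $\sum_uo(v,u)\leq(1+\rho)^2\beta/(1-4\rho)\leq(1+12\rho)\beta\leq(1+\gamma)\beta$, and at most $RW$ terms are nonzero.
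\end{proof}

Taking $\gamma=1$, directing each edge from $v$ to $u$ with $o(v,u)\geq1/2$, and applying Lemma~\ref{lem:linial} gives the following.

\begin{corollary}\label{cor:orient}
In $O(\log(1/\delta)+\log^* n)$ rounds, one can discard weight at most $\delta w(V)$ and compute, on the remaining graph, an orientation of outdegree at most $4\beta$ and a proper $O(\beta^2)$-coloring.
\end{corollary}

\subsection{Local Ratio with Profits}

Call $f:V\to(0,1]$ \emph{admissible} if every $z:V\to\mathbb{R}_{\geq0}$ satisfies
\begin{equation}\label{eq:adm}
\sum_{v\in V}\sum_{u\in N[v]}f(u)f(v)\min\{z(u),z(v)\}\leq\Psi(z):=\sum_{v\in V}f(v)z(v).
\end{equation}
By \eqref{eq:min}, the constant function $1/(2\beta+1)$ is admissible. So is $f(v)=1/(\deg(v)+1)$. Indeed, each term on the left is at most $\frac12(f(u)^2z(u)+f(v)^2z(v))$, and these bounds add up to $\sum_v(\deg(v)+1)f(v)^2z(v)=\Psi(z)$.

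\begin{lemma}\label{lem:profit}
Let $f\geq\lambda$ be admissible, and let every node $v$ know $f$ on $N[v]$. Given a proper $O(\lambda^{-2})$-coloring and $n^{-O(1)}\leq\eps\leq1/2$, an independent set of weight at least $(1-\eps)\Psi(w)$ can be computed in $O(\log^2(1/\lambda)/\eps)$ deterministic \CONGEST rounds.
\end{lemma}

\begin{proof}
Let $T:=\lceil8/\eps\rceil$ and $K:=\lceil2/\eps\rceil$. We construct the sets $I_t$ of Lemma~\ref{lem:ratio}. Given $w_t$, each node computes
\[
\ell_t(v):=\sum_{u\in N[v]}f(u)\min\{w_t(u),w_t(v)\}\quad\text{and}\quad z_t(v):=\big\lfloor K\big((1+\eps)w_t(v)-\ell_t(v)\big)\big\rfloor_+.
\]
Because $w_t$ is integral, $z_t(v)/K\geq(1+\eps/2)w_t(v)-\ell_t(v)$; both sides vanish if $w_t(v)=0$. Inequality \eqref{eq:adm} says that $\Psi(\ell_t)\leq\Psi(w_t)$. Therefore $\Psi(z_t)/K\geq\frac\eps2\Psi(w_t)$.

Apply Lemma~\ref{lem:round} to $z_t$ with $x=f/2$. We have $\mathbf u=\Psi(z_t)/2$ and, by \eqref{eq:adm}, $\mathbf c\leq\Psi(z_t)/8$. In $O(\log^2(1/\lambda))$ rounds we thus get an independent set $I_t$ with $z_t(I_t)\geq\Psi(z_t)/4$. We drop its nodes with $z_t(v)=0$. The others have $w_t(v)>0$, and
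\[
(1+\eps)w_t(I_t)-\ell_t(I_t)\geq z_t(I_t)/K\geq\tfrac\eps8\Psi(w_t)\geq\tfrac\eps8\Psi(w_T).
\]
For every node $u$, we have $w_t(u)-w_{t+1}(u)\leq\sum_{v\in I_t\cap N[u]}\min\{w_t(u),w_t(v)\}$. Hence $\ell_t(I_t)\geq\Psi(w_t)-\Psi(w_{t+1})$. Summing over $t$ gives
\[
(1+\eps)\sum_{t<T}w_t(I_t)\geq\Psi(w)-\Psi(w_T)+\frac{\eps T}{8}\Psi(w_T)\geq\Psi(w),
\]
and Lemma~\ref{lem:ratio} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let $\bar n$ be the known bound on $n$. If $\eps<\bar n^{-2}$, there is time to collect each component and solve it optimally. Otherwise, for (a), use Corollary~\ref{cor:orient} with $\delta=\eps/2$ and then Lemma~\ref{lem:profit} with $f=1/(2\beta+1)$ and accuracy $\eps/2$. For (b), compute an $O(\Delta^2)$-coloring by Lemma~\ref{lem:linial} and use Lemma~\ref{lem:profit} with $f(v)=1/(\deg(v)+1)$.
\end{proof}

\subsection{Derandomizing Outward Algorithms}

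Our remaining algorithms are first designed as randomized algorithms of a special form.

\begin{definition}
Consider a digraph of outdegree at most $d$ whose arcs are edges of $G$; an edge may be used in both directions. Let $B(v)$ be the set of nodes reachable from $v$ along at most $R$ arcs. Every node has an $O(\log n)$-bit input, which includes its ID and its outneighbors, and an independent uniform seed from a finite set $\Omega$. An \emph{outward algorithm} outputs at every node $v$ a bit $X_v$ that is a function of the inputs and seeds in $B(v)$.
\end{definition}

The next lemma schedules the method of conditional expectations by a coloring, as in~\cite{GHK18}. Since indegrees are unbounded, we use a weighted defective form of Linial's color reduction, following~\cite{Kuh09,GK21}.

\begin{lemma}\label{lem:derand}
For fixed $d$, $R$, $\Omega$, and $0<\delta<1$, there is a deterministic $O(\log^* n)$-round \CONGEST algorithm that chooses seeds whose outputs satisfy $\sum_vw(v)X_v\geq\E\big[\sum_vw(v)X_v\big]-\delta w(V)$.
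\end{lemma}

\begin{proof}
All balls $B(v)$ have size at most $s=O(1)$, and each node learns its ball in $O(1)$ rounds. For every node $a$, the nodes $v$ with $a\in B(v)$ form a tree of depth at most $R$, in which $v$ points to the next node on a shortest directed path to $a$. Each node lies in at most $s$ trees. We can therefore broadcast and aggregate $O(\log n)$ bits on all trees at once in $O(1)$ rounds.

For a coloring $\varphi$ of $V$, call $v$ \emph{good} if the colors in $B(v)$ are distinct. When the IDs serve as colors, all nodes are good. We reduce the number of colors to $O(1)$ while losing good weight at most $\delta w(V)$.

Suppose there are $m$ colors, and let $0<\rho<1$ and $q:=\lceil2\log m/\rho\rceil$. By the Chernoff bound and a union bound, there are functions $h_1,\dots,h_q$ from the colors to $\{1,\dots,\lceil6/\rho\rceil\}$ such that any two colors collide under at most $\rho q$ of them. Let $W_a$ be the total weight of the good nodes $v$ with $a\in B(v)$. Let $L_a(i)$ be the weight of those among them for which $h_i(\varphi(a))=h_i(\varphi(b))$ for some $b\in B(v)\setminus\{a\}$. By averaging, $\min_iL_a(i)\leq s\rho W_a$.

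Node $a$ learns all ratios $L_a(i)/W_a$ up to an additive error $\rho$ as follows. Each node of its tree forwards the exact good weight of its subtree and the $q$ ratios for this subtree, rounded up to multiples of $\rho/R$. This takes $O(\log n+q\log(R/\rho))$ bits. Now $a$ picks an index $i$ with $L_a(i)\leq2s\rho W_a$ and takes the new color $(i,h_i(\varphi(a)))$. A node that stops being good is counted in $L_a(i)$ for some $a$ and its chosen index $i$. The loss is thus at most $2s\rho\sum_aW_a\leq2s^2\rho\, w(V)$.

In the first iteration we use $\rho_0:=\delta/(4s^2)$, which leaves $O(\log n)$ colors. Afterwards we use $\rho=\rho_0/\log m$, which turns $m$ colors into $O(\log^3m)$ colors. All messages have $O(\log n)$ bits. We continue as long as $m\geq4$ and the next iteration would leave at most $\sqrt m$ colors. After $O(\log^* n)$ iterations, $O(1)$ colors remain. Since $\log m$ halves each time, the values of $\rho$ add up to at most $2\rho_0$, and the total loss is at most $\delta w(V)$.

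Finally, go through the color classes. Each node $a$ of the current class fixes its seed so as to maximize the conditional expectation of $\sum w(v)X_v$ over the good nodes $v$ with $a\in B(v)$. These expectations are multiples of $|\Omega|^{-s}$, so they can be aggregated exactly. A good ball contains at most one node of the class. Hence the conditional expectation of the sum over all good nodes never decreases.
\end{proof}

\subsection{The Optimal Constant}

\begin{proof}[Proof of Theorem~\ref{thm:twobeta}]
We may assume that $\eps$ is a small rational number, and it suffices to obtain the factor $1-O(\eps)$. Let
\[
m:=\lceil\ln(1/\eps)/\eps\rceil,\qquad\alpha:=(4m^2)^{-m},\qquad T:=\lceil m^2/(\alpha\eps)\rceil,\qquad\gamma:=1/T.
\]
Apply Lemma~\ref{lem:orient} with this $\gamma$ and $\delta=\eps$, and restrict $G$ to $V'$.

\emph{The process.} Each node is deleted independently with probability $\eps$. Let $Z$ be the set of deleted nodes. The other nodes start uncolored and perform $T$ steps. In a step, every uncolored node takes a uniformly random color from $\{1,\dots,2\beta\}$. Then every monochromatic edge $\{u,v\}$ independently blames one endpoint, namely $v$ with probability $o(v,u)$. All blamed nodes lose their color. Every step ends with a proper partial coloring, and we output the nodes that finally have color $1$.

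Fix $Z$. Let $q_t(v)$ be the probability that $v\notin Z$ is uncolored after step $t$, and let $q_t(v):=0$ for $v\in Z$. An edge can only become monochromatic if an endpoint was uncolored, and then it does so with probability $1/(2\beta)$. For $v\notin Z$, this gives
\[
q_{t+1}(v)\leq\sum_{u}o(v,u)\cdot\frac{q_t(v)+q_t(u)}{2\beta}\leq(1+\gamma)\sum_{u\in N[v]}P(v,u)\,q_t(u),
\]
where $P(v,v):=1/2$ and $P(v,u):=o(v,u)/(2\beta(1+\gamma))$ for neighbors $u$. The rows of $P$ sum to at most $1$. So $P$ defines a random walk that dies with the missing probability, and the walk does not depend on $Z$. Since $(1+\gamma)^T\leq e$, the value $q_T(v)$ is at most $e$ times the probability that the walk from $v$ survives $T$ steps and avoids $Z$.

\emph{The walk is not trapped.} By the arboricity bound, every nonempty set $S$ satisfies
\begin{equation}\label{eq:leak}
\sum_{u,v\in S}P(v,u)\leq\frac{|S|}2+\frac{\beta(|S|-1)}{2\beta}=|S|-\frac12.
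\end{equation}
Let $v\in S$ and $|S|\leq m$. Let $S'$ be the set of nodes reachable from $v$ inside $S$ by transitions of probability at least $1/(4m^2)$. The transition probabilities from $S'$ to $S\setminus S'$ add up to less than $1/4$. By \eqref{eq:leak} for $S'$, there is thus a node of $S'$ at which the walk dies or leaves $S$ with probability at least $1/(4m)$. Consequently, the walk from $v$ dies or leaves $S$ within $m$ steps with probability at least $\alpha$.

We apply this repeatedly to the set of visited nodes. The expected time until the walk has died or has visited $m$ distinct nodes is at most $m^2/\alpha$. By Markov's inequality, this time exceeds $T$ with probability at most $\eps$. A set of $m$ nodes avoids $Z$ with probability $(1-\eps)^m\leq\eps$. Averaging over $Z$, we get $\E[q_T(v)]\leq2e\eps$.

Every node is therefore colored at the end with probability at least $1-7\eps$. The process is invariant under permutations of the colors, so the node has color $1$ with probability at least $(1-7\eps)/(2\beta)$.

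The process is an outward algorithm of radius $T$ for the arcs $(v,u)$ with $o(v,u)>0$. An edge needs coins only if both of its arcs are present, and we store them in the seed of the endpoint with the smaller ID. The outdegree and the seed set depend only on $\beta$ and $\eps$. Lemma~\ref{lem:derand} with $\delta=\eps/(2\beta)$ completes the proof.
\end{proof}

\section{Tight Approximation Bounds}\label{sec:tight}

\subsection{The Sweep}

The following procedure is a variant of the processes in~\cite{Mar25,Dha26}. The idea of boosting a random color class of a neighborhood is due to Johansson (see~\cite{BGG18}). We add a preliminary phase that suppresses triangles, and we do not require the processing order to agree with the orientation.

The input is an oriented graph of outdegree at most $d$, a proper coloring with ordered colors, and parameters $0<p<1$, $0\leq t\leq d$, and $r\in\mathbb{N}$. Every node $b$ has disjoint independent sets $J_{b,1},\dots,J_{b,r}\subseteq\In(b)$. Let $J_{b,j}:=\emptyset$ for $r<j\leq2r$, let $Z_b:=\In(b)\setminus\bigcup_jJ_{b,j}$, and let $z(v):=|\{b:v\in Z_b\}|$.

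Each node $v$ holds a value $M_v$, which is initially $p$. When $b$ \emph{fires at} a set $A\subseteq\In(b)$, it draws $j\in\{1,\dots,2r\}$ uniformly. The values in $A\cap J_{b,j}$ are multiplied by $2r$, and the other values in $A$ become $0$. A \emph{sweep} has two phases.
\begin{enumerate}
\item Each node $b$ independently fires at $\In(b)$ with probability $t/d$.
\item The nodes take turns in the order of their colors. If $M_b>1$, then $b$ does nothing. Otherwise, with probability $M_b$, it fires at its inneighbors of later colors and sets $M_b:=1$, and with the remaining probability it sets $M_b:=0$. If it fires and draws $j>r$, it joins the output set $C$.
\end{enumerate}
Nodes of equal color can act simultaneously. In the analysis, we let them act one by one.

\begin{lemma}\label{lem:sweep}
A sweep has the following properties.
\begin{enumerate}
\item[(a)] Every arc inside $C$ points from an earlier color to a later color.
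\item[(b)] If $K$ is a clique and $c(K)$ nodes have at least two inneighbors in $K$, then $\Pr[K\subseteq C]\leq p^{|K|}e^{-c(K)t/d}$.
\item[(c)] Every node $v$ satisfies $\Pr[v\in C]\geq\frac p2\Big(1-(t+pd)\Big(\frac{z(v)}d+\frac{\log(2r)}{\log(1/p)}\Big)\Big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A node that joins $C$ sets the values of all its later inneighbors to $0$. This proves (a).

For (b), consider the factor by which a firing at $A$ multiplies $\prod_{v\in K}M_v$. It is $1$ if $A\cap K=\emptyset$, and it has mean at most $1$ if $|A\cap K|=1$. It is $0$ if $|A\cap K|\geq2$, because $J_{b,j}$ is independent. After the first phase, the product therefore has expectation at most $p^{|K|}(1-t/d)^{c(K)}$. In the second phase it is a supermartingale. This also holds in the turn of a node $b\in K$ with $M_b\leq1$, where $M_b$ is replaced by the indicator of an event of probability $M_b$. If $K\subseteq C$, the final product is $1$, and (b) follows.

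For (c), let $k$ be the number of firings at sets containing $v$. Until the turn of $v$, we have $M_v\in\{0,p(2r)^k\}$. Thus $M_v>1$ implies $k>k^*:=\log(1/p)/\log(2r)$. With the values just before the turn of $v$,
\[
\Pr[v\in C]=\tfrac12\E\big[M_v\cdot\mathbf 1\{M_v\leq1\}\big]\geq\tfrac12\big(\E[M_v]-\E[kM_v]/k^*\big).
\]
Consider a step in which $b\in\Out(v)$ fires at a set containing $v$ with conditional probability $\mu$. The step decreases $\E[M_v]$ by $\E[\mu M_v]$ if $v\in Z_b$ and preserves it otherwise. It increases $\E[kM_v]$ by at most $\E[\mu M_v]$. In the first phase, $\E[\mu M_v]\leq pt/d$. In the second phase, $\E[\mu M_v]\leq\E[M_bM_v]\leq p^2$, by the argument for (b) with $K=\{b,v\}$. Summing over $b$ gives $\E[M_v]\geq p-z(v)p(t+pd)/d$ and $\E[kM_v]\leq p(t+pd)$.
\end{proof}

\subsection{MWIS Approximation Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
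By Theorem~\ref{thm:fast}, we may assume that $\beta$ is large. Apply Corollary~\ref{cor:orient} with $\delta=1/(4\beta)$. This loses at most half of $\OPT$, and from now on $V$ and $\OPT$ refer to the remaining graph. Let
\[
d:=4\beta,\qquad D:=\lfloor(\log d)^{1/5}\rfloor,\qquad p:=D/d,\qquad t:=D^3,\qquad r:=4^D.
\]

\emph{Coloring the inneighborhoods.} Every node sends its weight and its list of outneighbors to its outneighbors. After $O(d)$ rounds, each node $b$ knows $G[\In(b)]$. For $j=1,\dots,r$, it lets $J_{b,j}$ be an MWIS of the part of $\In(b)$ that is not yet covered. It then tells each inneighbor which set contains it, if any.

Let $I^*$ be an optimal solution and let $U:=\{v:z(v)\leq d/D^4\}$. The set $I^*\cap Z_b$ was available in each of the $r$ choices of $b$, so $w(I^*\cap Z_b)\leq w(\In(b))/r$. Summing over $b$ gives $\frac d{D^4}w(I^*\setminus U)\leq\frac dr w(V)$. Hence
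\begin{equation}\label{eq:opt}
\OPT\leq w(U)+D^44^{-D}w(V).
\end{equation}

\emph{First sweep.} Run a sweep with these parameters, and let $C$ be its output. Since $\log(1/p)\geq D^5/2$, Lemma~\ref{lem:sweep}(c) gives $\Pr[v\in C]\geq p\,(1/2-O(1/D))$ for all $v\in U$. Let $C'$ consist of the nodes $v\in C$ for which $\Out(v)\cap C$ is independent and has at most $10D$ nodes.

By Lemma~\ref{lem:sweep}(b) and Markov's inequality, the probability that $v$ is in $C$ and violates the size condition is at most $dp^2/(10D)=p/10$. For $a\in\Out(v)$, let $c_a:=|\Out(v)\cap\Out(a)|$. There are $c_a$ triangles $K=\{v,a,b\}$ with $b\in\Out(v)\cap\Out(a)$, and each has $c(K)\geq c_a$. So the probability that $v$ is in $C$ and violates the independence condition is at most
\[
\sum_{a\in\Out(v)}p^3c_ae^{-c_at/d}\leq p^3\cdot d\cdot\frac dt=\frac pD.
\]
Therefore $\Pr[v\in C']\geq p/3$ for all $v\in U$.

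\emph{Second sweep.} The graph $G[C']$ has outdegree at most $10D$. Its inneighborhoods are independent: an arc $(v,a)$ between two inneighbors of $b$ would put the edge $\{a,b\}$ inside $\Out(v)\cap C$. We run a sweep on $G[C']$ with the order of the colors reversed. We use outdegree bound $10D$, parameters $r'=1$, $t'=0$, and $p':=\lfloor\log D\rfloor/(100D)$, and the sets $\In(b)\cap C'$.

Let $S$ be the output. By Lemma~\ref{lem:sweep}(a) for both sweeps, $S$ is independent. We have $10Dp'\leq\frac1{10}\log D$ and $\log(1/p')\geq\frac12\log D$. By Lemma~\ref{lem:sweep}(c), given $C'$, each node of $C'$ joins $S$ with probability at least $p'/3$. Thus $\Pr[v\in S]\geq pp'/9=\Omega(\log D/d)$ for all $v\in U$.

\emph{Covering the error term.} Let $S_1$ contain each node of $S$ with probability $1/2$, and let $S_2$ contain each node of $V$ with probability $1/(2d)$, all independently. The output $I$ consists of the nodes of $S_1\cup S_2$ that have no outneighbor in $S_1\cup S_2$. It is an independent set. A node has no outneighbor in $S_2$ with probability at least $1/2$, so $\Pr[v\in I]\geq\Pr[v\in S]/4$. Moreover, $\E|\Out(v)\cap S|\leq dp=D$ by Lemma~\ref{lem:sweep}(b). By Jensen's inequality, every $v\in V$ satisfies
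\[
\Pr[v\in I]\geq\frac1{2d}\cdot\frac12\cdot\E\big[2^{-|\Out(v)\cap S|}\big]\geq\frac{2^{-D}}{4d}.
\]
For large $D$ we have $2^{-D}\geq D^44^{-D}\log D$. With \eqref{eq:opt}, the two bounds yield
\[
\E[w(I)]\geq\max\Big\{\Omega\Big(\frac{\log D}d\Big)w(U),\ \frac{2^{-D}}{4d}w(V)\Big\}=\Omega\Big(\frac{\log\log\beta}\beta\Big)\cdot\OPT.
\]

Give each node $v$ as input its color and, for each $b\in\Out(v)$, the index of the set $J_{b,j}$ that contains it. Then all randomized steps pass information only from nodes to their inneighbors, and their probabilities come from a finite set of rational numbers. They form an outward algorithm of radius $O(d^2)$. Lemma~\ref{lem:derand} with $\delta=2^{-D}/(8d)$ retains half of the expected weight.
\end{proof}

\subsection{Lower Bound}

We now prove Theorem~\ref{thm:main}(b). By increasing $C$, we may assume that $d:=\beta/6$ is large. We fix $\beta$, and $o(1)$ refers to $n\to\infty$. Let $T:=\lceil(\log n)^{1/4}\rceil+3$, and let $H$ be the least integer with $2^{H/2}\geq2d(T+1)$. Set
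\[
\Lambda:=2^H,\qquad k:=(\Lambda T)^3,\qquad\zeta:=\Lambda/\sqrt k.
\]
Then $T\zeta=o(1)$, and $H\geq d$ for large $n$.

\subsubsection{The Instance}

Take a complete $k$-ary tree with levels $0,\dots,\Lambda-1$, where the leaves have level $0$, and join each node to all of its ancestors. The resulting graph $F$ has $m\leq k^\Lambda$ edges. As in~\cite{KMW16}, we pass to a cover of high girth. By the theorem of Erd\H{o}s and Sachs~\cite{ES63} and a bipartite double cover, there is an $m$-regular bipartite graph $Y$ with girth greater than $2T+4$ and $m^{O(T)}$ nodes. Split $Y$ into perfect matchings, one for each edge of $F$. The \emph{host graph} has node set $V(F)\times V(Y)$. It joins $(u,x)$ and $(v,y)$ if $\{u,v\}\in E(F)$ and $\{x,y\}$ belongs to the matching of that edge.

The projection to $Y$ is a homomorphism that is injective on neighborhoods. Hence the host is bipartite and has girth greater than $2T+4$. Its nodes inherit their levels from $F$. A node has exactly one neighbor on each higher level, and at least $k$ neighbors on each lower level. Nodes of level $\lambda$ get weight $k^\lambda$, so that all levels have the same total weight. The host has $k^{O(\Lambda T)}=2^{O_\beta(T^3\log T)}\leq n/3$ nodes.

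Write the levels as strings of $H$ bits, most significant bit first. If $\lambda<\mu$ first differ in position $h$, we \emph{keep} each host edge between these levels independently with probability
\[
\pi(\lambda,\mu):=\frac dH\cdot2^{h-H}.
\]
(Multiscale distributions of this kind appear in work on shift graphs~\cite{ARS22}.) Let $e_{va}$ indicate that the edge $\{v,a\}$ is kept. We have $\sum_{\mu>\lambda}\pi(\lambda,\mu)\leq d$. So a node is \emph{overloaded}, meaning that more than $\beta$ of its upward edges are kept, with probability at most $2^{-\beta}$.

The instance $G$ consists of the kept edges, except for the upward edges of overloaded nodes. We add a disjoint star of weight zero to reach $n$ nodes, which also fixes $\Delta$. The graph $G$ is bipartite, so $\OPT\geq w(V)/2$. It has an acyclic orientation of outdegree at most $\beta$, and hence arboricity at most $\beta$.

Each node gets a \emph{label}, consisting of an independent uniform ID from $\{1,\dots,n^3\}$ and its random bits. Ports are ordered by ID. Run the given algorithm on $G$, where a node that sees two equal IDs is not selected. Let $X_v=1$ if $v$ is selected, is not overloaded, and has no selected neighbor in $G$, and let $X_v=0$ otherwise. Then no kept edge has $X=1$ at both ends.

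\subsubsection{Eliminating Rounds}

Distances refer to the host. The \emph{view} $A_t(v)$ is the following set of independent random variables: the labels of the nodes at distance less than $t$ from $v$, and the indicators of the edges at these nodes. Thus $A_0(v)=\emptyset$. For $t\leq T+1$, the view lives on a tree whose shape, including the levels, depends only on the level of $v$. A \emph{rule of radius $t$} assigns to every host node $v$ a value $f(v)\in[0,1]$ that depends only on the isomorphism type of this tree with its variables.

The assignment $X$ is a rule of radius $T$. If $f$ has radius $t\geq1$, then $f^-(v):=\E[f(v)\mid A_{t-1}(v)]$ is a rule of radius $t-1$. For a rule $f$, let $\bar f(\mu)$ be its expectation on level $\mu$, and define
\[
\Pi_v(f):=\prod_{a}\big(1-e_{va}f(a)\big),
\]
where $a$ ranges over the higher host neighbors of $v$. The next lemma is a form of round elimination~\cite{Lin92,BFH16}. It rests on the fact that a node is barely influenced by any one of its many lower neighbors.

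\begin{lemma}\label{lem:elim}
If $f$ has radius $1\leq t\leq T$, then $\E\big|\E[\Pi_v(f)\mid A_t(v)]-\Pi_v(f^-)\big|\leq\zeta$.
\end{lemma}

\begin{proof}
The sets $A_t(a)\setminus A_t(v)$ are disjoint for distinct neighbors $a$ of $v$, and $e_{va}\in A_t(v)$. Hence
\[
\E[\Pi_v(f)\mid A_t(v)]=\prod_a\big(1-e_{va}\,\E[f(a)\mid A_t(a)\cap A_t(v)]\big).
\]
Fix $a$. For each host neighbor $u$ of $a$, let $\xi_u:=\E[f(a)\mid A_t(a)\cap A_t(u)]-f^-(a)$. The set $A_t(a)\cap A_t(u)$ consists of $A_{t-1}(a)$ and some variables from the branch at $a$ that contains $u$. Given $A_{t-1}(a)$, the $\xi_u$ are therefore independent with mean zero. They are thus orthogonal, and they satisfy $\E[f(a)\xi_u]=\E[\xi_u^2]$. Bessel's inequality gives $\sum_u\E[\xi_u^2]\leq1$. By symmetry, at least $k$ terms of this sum equal $\E[\xi_v^2]$, so $\E|\xi_v|\leq1/\sqrt k$. The product has fewer than $\Lambda$ factors, all in $[0,1]$, and the claim follows.
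\end{proof}

Let $v$ have level $\lambda$. Applying Lemma~\ref{lem:elim} until the radius is zero shows that every rule $f$ of radius at most $T$ satisfies
\begin{equation}\label{eq:prod}
\E[\Pi_v(f)]\leq\exp\Big(-\sum_{\mu>\lambda}\pi(\lambda,\mu)\bar f(\mu)\Big)+T\zeta.
\end{equation}
Next let $M_t(v):=\E[X_v\mid A_t(v)]$, so that $M_T=M_{T+1}=X$ and $M_t^-=M_{t-1}$. We claim that
\begin{equation}\label{eq:post}
\E\big[(M_{t+1}(v)-\Pi_v(M_t))_+\big]\leq(T-t)\zeta\qquad\text{for }0\leq t\leq T.
\end{equation}
For $t=T$, this holds because $X_v\leq\Pi_v(X)$. To pass from $t$ to $t-1$, condition on $A_t(v)$ and use Jensen's inequality and Lemma~\ref{lem:elim}.

\subsubsection{The Schedule of an Algorithm}

Call a level \emph{active} if $X$ has expectation at least $1/d$ on it. Let $p_\lambda$ be this expectation for active levels, and let $p_\lambda:=0$ for the others. Set $\theta:=1/\ln d$. For an active level $\lambda$, let $\tau(\lambda)$ be the least $t$ such that its nodes satisfy $\E[\min\{M_t(v),\theta\}]<p_\lambda/2$. We have $\tau(\lambda)\leq T$, since the left side is $\theta p_\lambda$ for $t=T$. Define
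\[
Q(\lambda):=\sum_{\mu>\lambda\text{ active},\ \tau(\mu)\geq\tau(\lambda)}\pi(\lambda,\mu)\,p_\mu.
\]

\begin{lemma}\label{lem:wait}
Every active level $\lambda$ has $Q(\lambda)\leq K:=4\ln\ln d+8$.
\end{lemma}

\begin{proof}
Let $v$ have level $\lambda$. If $\tau(\lambda)=0$, then $p_\lambda>2\theta$. By \eqref{eq:post} and \eqref{eq:prod}, $p_\lambda=\E[M_1(v)]\leq e^{-Q(\lambda)}+o(1)$. Hence $Q(\lambda)\leq\ln(1/\theta)\leq K$.

Now let $\tau(\lambda)=t+1$ with $t\geq0$, and suppose that $Q(\lambda)>K$. The definition of $\tau$ and \eqref{eq:post} give
\begin{equation}\label{eq:large}
\frac1{2d}\leq\frac{p_\lambda}2<\E\big[(M_{t+1}(v)-\theta)_+\big]\leq\Pr[\Pi_v(M_t)>\theta]+o(1).
\end{equation}
Consider the rule $f:=1-\exp(-\min\{M_t,\theta\}/\theta)$. Since $f\geq\min\{M_t,\theta\}/(2\theta)$, every level $\mu$ counted in $Q(\lambda)$ has $\bar f(\mu)\geq p_\mu/(4\theta)$. Also $1-M_t\leq(1-f)^\theta$, and so $\Pi_v(M_t)\leq\Pi_v(f)^\theta$. By Markov's inequality and \eqref{eq:prod},
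\[
\Pr[\Pi_v(M_t)>\theta]\leq\theta^{-1/\theta}\big(e^{-K/(4\theta)}+o(1)\big)=e^{-2/\theta}+o(1)=d^{-2}+o(1).
\]
This contradicts \eqref{eq:large}.
\end{proof}

The last lemma shows that a schedule with only $T+1$ values cannot keep $Q$ small.

\begin{lemma}\label{lem:levels}
Let $\bar p:=\frac1\Lambda\sum_\lambda p_\lambda$. If $\bar p\geq1/d$, then $\frac1\Lambda\sum_{\lambda\text{ active}}p_\lambda Q(\lambda)\geq d\bar p^{\,2}/400$.
\end{lemma}

\begin{proof}
Let $s$ range over the bit strings of length less than $H$, and let $h(s)$ be the length of $s$ plus one. Let $a_s(t)$ and $b_s(t)$ be the sums of $p_\lambda$ over the active levels with $\tau(\lambda)=t$ that start with $s0$ and $s1$, respectively. Put $\omega_s:=\sum_t\min\{a_s(t),b_s(t)\}$. Then $\sum_{t\leq t'}a_s(t)b_s(t')\geq\omega_s^2/2$. Since $\sum_s2^{H-h(s)}=H\Lambda/2$, the Cauchy--Schwarz inequality gives
\[
\frac1\Lambda\sum_{\lambda\text{ active}}p_\lambda Q(\lambda)\geq\frac d{2H\Lambda}\sum_s2^{h(s)-H}\omega_s^2\geq d\Big(\frac1{H\Lambda}\sum_s\omega_s\Big)^2.
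\]
Fix $t$. For every $s$, call the extension $s0$ \emph{light} if $a_s(t)\leq b_s(t)$, and otherwise call $s1$ light. Then $\sum_s\min\{a_s(t),b_s(t)\}$ is the sum, over the levels with $\tau(\lambda)=t$, of $p_\lambda$ times the number of light prefixes of $\lambda$. A level is determined by the lengths of its light prefixes. Hence at most $\sum_{i\leq H/10}\binom Hi\leq\sqrt\Lambda$ levels have at most $H/10$ of them. Summing over $t$ and using $T+1\leq\sqrt\Lambda/(2d)$, we obtain
\[
\sum_s\omega_s\geq\frac H{10}\big(\bar p\Lambda-(T+1)\sqrt\Lambda\big)\geq\frac{H\Lambda\bar p}{20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Lemmas~\ref{lem:wait} and~\ref{lem:levels} imply $\bar p\leq400K/d$. All levels have the same weight, so $\E[\sum_vw(v)X_v]\leq(400K+1)w(V)/d$. The IDs are distinct with probability at least $1-1/n$. In that case, the algorithm returns an independent set, and each of its host nodes has $X_v=1$ or is overloaded. Overloaded nodes have expected weight at most $2^{-\beta}w(V)$. There is therefore a choice of $G$ and of distinct IDs for which the output has expected weight $O(K/d)\cdot w(V)=O(\log\log\beta/\beta)\cdot\OPT$.
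\end{proof}

\end{document}
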